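\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\intr}{Int}

\begin{document}

\title[A Short Proof of the Generalized Surgery Theorem]{A Short Proof of the Generalized Surgery Theorem for Positive Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiser's generalized surgery theorem allows one to replace a thin product of a sphere and a disc by a sphere bundle over a punctured manifold with a core metric, without losing positive Ricci curvature. We prove this theorem with a single doubly warped product given in closed form: one warping function is a power of $t$ and the other is a sum of two powers. This removes the analysis of differential equations from the proof and gives a formula for the constant in the theorem.
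\end{abstract}

\maketitle

\section{Introduction and Main Results}

For positive scalar curvature, surgery in codimension at least 3 is always possible, by work of Gromov--Lawson \cite{GL80} and Schoen--Yau \cite{SY79}. The corresponding results for positive Ricci curvature, which go back to Sha--Yang \cite{SY91} and Wraith \cite{Wr98}, require the metric to have a standard form near the surgery sphere. Their hypotheses are as follows.
\begin{enumerate}
\item[(S1)] $(M^{p+q-1},g_M)$ has positive Ricci curvature.
\item[(S2)] $\iota\colon S^{p-1}(\rho)\times D^q_R(N)\hookrightarrow\intr(M)$ is an isometric embedding. The first factor is a round sphere of radius $\rho$, and the second is a geodesic ball of radius $R\in(0,\pi N)$ in a round $q$-sphere of radius $N$.
\end{enumerate}
Wraith \cite[Theorem 0.3]{Wr98} showed that for $p\geq q\geq3$ and small $\rho/N$, the image of $\iota$ can be exchanged for $D^p\times S^{q-1}$ within positive Ricci curvature. Reiser \cite{Re23} removed the condition $p\geq q$ and replaced $D^p$ by the complement of a disc in any manifold with a metric of the following kind, introduced by Burdick \cite{Bu19} following Perelman \cite{Pe97}.

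\begin{definition}
A metric $g_B$ of positive Ricci curvature on $B^p$ is a \emph{core metric} if, for some embedding $\varphi\colon D^p\hookrightarrow\intr(B)$, the map $\varphi|_{S^{p-1}}$ is an isometric embedding of the unit sphere and $\varphi(S^{p-1})$ has positive principal curvatures as a boundary component of $B\setminus\varphi(D^p)^\circ$.
\end{definition}

We write $\lambda\in(0,1]$ for the minimum of $1$ and all these principal curvatures. Given a linear $S^{q-1}$-bundle $\pi\colon E\to B$, put
\[
M_0=M\setminus\im(\iota)^\circ,\qquad E_0=\pi^{-1}(B\setminus\varphi(D^p)^\circ),\qquad \hat M=M_0\cup_{S^{p-1}\times S^{q-1}}E_0.
\]
The boundaries are identified by means of $\iota$, $\varphi$ and any fixed orthogonal trivialization of $E$ over $\varphi(S^{p-1})$. We prove Reiser's theorem \cite[Theorem A]{Re23} in the following quantitative form.

\begin{theoremAlph}\label{T:A}
Assume (S1) and (S2) with $p,q\geq3$. Let $E\to B^p$ be a linear $S^{q-1}$-bundle over a compact manifold with a core metric $g_B$, and let $r\in(0,1]$ be sufficiently small, independently of $M$ and $\iota$. Set
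\[
\delta=\frac{1}{pq^2}\sin^2\Big(\frac{R}{3N}\Big),\qquad
\kappa=\sin\Big(\frac RN\Big)\Big(\frac{\delta\lambda r}{4}\Big)^{1/\delta}.
\]
If $\rho/N<\kappa$, then $\hat M$ carries a metric of positive Ricci curvature. Away from a neighborhood of the gluing hypersurface, this metric is a constant multiple of $g_M$ on $M_0$, and on $E_0$ it is the restriction of a submersion metric on $E$ whose fibers are totally geodesic round spheres of radius $r$.
\end{theoremAlph}

Thus $\kappa$ depends only on $p$, $q$, $R/N$, $\lambda$ and $r$, exactly as in \cite{Re23}. Compactness of $B$ is implicit there. In both proofs it serves only to give $E$ positive Ricci curvature for small $r$.

We keep the framework of \cite{Re23}: a cylinder with metric $dt^2+h^2ds_{p-1}^2+f^2ds_{q-1}^2$ is inserted between $E_0$ and $M_0$ and attached by Perelman's gluing theorem. The difficulty is to find $h$ and $f$. In \cite[Section 3.3]{Re23} they are multiples of solutions of
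\[
h_0'=e^{-h_0^2/2},\qquad f_C''=Ce^{-h_0^2}f_C.
\]
Three auxiliary differential equations are used to control these solutions. One then tracks the first zero of a Ricci curvature, continues the functions by a second piece, and smooths the resulting corner. The same functions are used again in \cite[Section 2.3]{Re24}. Reiser and Wraith \cite[Section 4.2]{RW23b} extend the theorem to intermediate Ricci curvatures by way of \cite[Theorem C]{RW23a}, whose proof also follows the approach of \cite{Re23}.

Our functions are
\[
h(t)=a\,t^{q\delta},\qquad f(t)=ar\Big(\tfrac\delta2\,t^{1+\delta}+\big(1-\tfrac\delta2\big)t^{-\delta}\Big)
\]
on the entire cylinder $1\leq t\leq t_0$. The boundary conditions dictate the choice of $t_0$ and $a$, and each Ricci curvature is estimated in one line. The boundary inequalities are strict, so we also do without the perturbation argument that extends Perelman's theorem to the semi-definite case.

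Two earlier ideas lie behind this choice. The first, from \cite{Re23}, is to make $f''/f$ a small constant multiple of $-h''/h$ and then to scale both functions down. The second is that a small sphere growing like a small power of $t$ creates radial Ricci curvature, which can be spent on widening a cone. Hupp, Naber and Wang \cite[Section 4]{HNW23} use this in a construction with several stages; see also Zhou \cite{Zh24}, \cite[Section 3]{Zh26}. Our contribution is to combine the two. If $h$ is a power, then Reiser's relation becomes an Euler equation for $f$, and one explicit solution of it meets all requirements of the surgery at once.

Section \ref{S:PREL} recalls two standard types of metrics, and Section \ref{S:PROOF} contains the proof of Theorem \ref{T:A}. No result of \cite{Re23} is assumed.

\section{Preliminaries}\label{S:PREL}

The unit round metric on $S^n$ is denoted by $ds_n^2$. On a boundary with outward unit normal $\nu$ we set $\II(X,Y)=g(\nabla_X\nu,Y)$, so that a Euclidean ball has positive principal curvatures. Passing from $g$ to $a^2g$ divides the principal curvatures by $a$.

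\subsection{Submersion Metrics on Sphere Bundles}

The following combines the Vilms construction with the shrinking of fibers.

\begin{proposition}[{\cite[9.59 and 9.70]{Be87}}]\label{P:BUNDLE}
Let $E\to(B,g_B)$ be a linear $S^{q-1}$-bundle with an $\mathrm O(q)$-connection. For each $r>0$ there is a unique metric $g_r$ on $E$ for which the projection is a Riemannian submersion, the horizontal spaces are those of the connection, and the fibers are totally geodesic with metric $r^2ds_{q-1}^2$. If $q\geq3$, $B$ is compact and $\Ric_{g_B}>0$, then $\Ric_{g_r}>0$ for all sufficiently small $r$.
\end{proposition}

\subsection{Doubly Warped Products}

For positive smooth functions $h,f$ on an interval $I$, consider
\[
g_{f,h}=dt^2+h(t)^2ds_{p-1}^2+f(t)^2ds_{q-1}^2
\]
on $I\times S^{p-1}\times S^{q-1}$. With respect to $\partial_t$, the shape operator of a slice is multiplication by $h'/h$ on $TS^{p-1}$ and by $f'/f$ on $TS^{q-1}$. The three factors are mutually orthogonal for the Ricci tensor, and for unit vectors $V$ tangent to $S^{p-1}$ and $W$ tangent to $S^{q-1}$ one has
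\begin{align}
\Ric(\partial_t,\partial_t)&=-(p-1)\frac{h''}{h}-(q-1)\frac{f''}{f},\label{EQ:T}\\
h^2\,\Ric(V,V)&=-hh''+(p-2)(1-h'^2)-(q-1)hh'\frac{f'}{f},\label{EQ:V}\\
f^2\,\Ric(W,W)&=-ff''+(q-2)(1-f'^2)-(p-1)ff'\frac{h'}{h};\label{EQ:W}
\end{align}
see \cite[Section 4.2.4]{Pet16}.

\section{Proof of Theorem \ref{T:A}}\label{S:PROOF}

Thickening the gluing hypersurface gives
\begin{equation}\label{EQ:DEC}
\hat M\cong E_0\cup\big([1,t_0]\times S^{p-1}\times S^{q-1}\big)\cup M_0,
\end{equation}
with $E_0$ attached at $t=1$ and $M_0$ at $t=t_0$. The pieces will be joined by Perelman's gluing theorem.

\begin{theorem}[{\cite[Section 4]{Pe97}, \cite[Theorem 2]{BWW19}}]\label{T:GLUE}
Let two Riemannian manifolds of positive Ricci curvature be glued by an isometry between compact boundary components. If, under this identification, the sum of the two second fundamental forms is positive definite, then the glued metric can be changed in an arbitrarily small neighborhood of the common boundary to a smooth metric of positive Ricci curvature.
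\end{theorem}

Throughout this section we put
\[
c=\cos\Big(\frac{R}{3N}\Big),\qquad \sigma=\frac{\rho}{N\sin(R/N)}.
\]
As $0<R/N<\pi$, we have $\frac12<c<1$ and $c>\cos(R/N)$. The hypothesis $\rho/N<\kappa$ reads
\begin{equation}\label{EQ:SIGMA}
\sigma^{-\delta}>\frac{4}{\delta\lambda r}.
\end{equation}
In particular, $\sigma<1$.

\subsection{The metrics on $E_0$ and $M_0$}

Extend the given trivialization of $E$ to a tubular neighborhood of $\varphi(S^{p-1})$. Using a partition of unity, choose a connection on $E$ that is the product connection near $\varphi(S^{p-1})$. Let $r\in(0,1]$ be so small that the metric $g_r$ of Proposition \ref{P:BUNDLE} has positive Ricci curvature. This is the only restriction on $r$.

Near $\pi^{-1}(\varphi(S^{p-1}))$ we have $g_r=g_B+r^2ds_{q-1}^2$. This boundary component of $E_0$ therefore has the metric $ds_{p-1}^2+r^2ds_{q-1}^2$. Its shape operator is at least $\lambda$ on $TS^{p-1}$ and zero on $TS^{q-1}$.

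By (S2), the corresponding boundary component of $(M_0,g_M)$ has the metric $\rho^2ds_{p-1}^2+N^2\sin^2(R/N)ds_{q-1}^2$. Its shape operator is zero on $TS^{p-1}$ and $-\frac1N\cot(R/N)$ on $TS^{q-1}$.

\subsection{The conditions on the cylinder}

The reduction below is that of \cite[Section 3.2]{Re23}, with strict inequalities.

\begin{lemma}\label{L:REDUCTION}
The conclusion of Theorem \ref{T:A} holds if there are $t_0>1$ and smooth functions $h,f\colon[1,t_0]\to(0,\infty)$ such that $g_{f,h}$ has positive Ricci curvature and
\begin{align}
f(1)&=r\,h(1), & h'(1)&<\lambda, & f'(1)&<0,\label{EQ:LEFT}\\
h(t_0)&=\sigma f(t_0), & h'(t_0)&>0, & f'(t_0)&=c.\label{EQ:RIGHT}
\end{align}
\end{lemma}

\begin{proof}
Give the three pieces of \eqref{EQ:DEC} the metrics $h(1)^2g_r$, $g_{f,h}$ and $(h(t_0)/\rho)^2g_M$. The first conditions in \eqref{EQ:LEFT} and \eqref{EQ:RIGHT} say that the boundary metrics match. All shape operators preserve the splitting $TS^{p-1}\oplus TS^{q-1}$. At $t=1$, where the outward normal of the cylinder is $-\partial_t$, their sum is bounded below on the two summands by
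\[
\frac{\lambda-h'(1)}{h(1)}>0\qquad\text{and}\qquad-\frac{f'(1)}{f(1)}>0.
\]
At $t=t_0$ the sum equals
\[
\frac{h'(t_0)}{h(t_0)}>0\qquad\text{and}\qquad\frac{c-\cos(R/N)}{f(t_0)}>0.
\]
So Theorem \ref{T:GLUE} applies at both ends. Dividing the resulting metric by $h(1)^2$ restores $g_r$ on $E_0$ and leaves a multiple of $g_M$ on $M_0$, in both cases outside an arbitrarily small collar.
\end{proof}

\subsection{The functions $h$ and $f$}

Let
\[
\eps=q\delta=\frac{1-c^2}{pq}<\frac19,\qquad
u(t)=\tfrac\delta2\,t^{1+\delta}+\big(1-\tfrac\delta2\big)t^{-\delta}.
\]
Then $u'(t)=\frac\delta2(1+\delta)t^\delta-\delta(1-\frac\delta2)t^{-1-\delta}$. We read off that $u(1)=1$, that $u'(1)=\delta^2-\frac\delta2<0$, and that for $t\geq1$
\begin{equation}\label{EQ:U}
0<u\leq t^{1+\delta},\qquad
\frac\delta2\,t^\delta-\delta\leq u'\leq\frac{2u}{t},\qquad
u''=\delta(1+\delta)\frac{u}{t^2}.
\end{equation}

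\begin{proof}[Proof of Theorem \ref{T:A}]
We apply Lemma \ref{L:REDUCTION} to
\[
h(t)=a\,t^\eps,\qquad f(t)=ar\,u(t).
\]
The ratio $h/f$ does not involve $a$. We can therefore choose $t_0$ to obtain the required ratio, and afterwards $a$ to obtain the required slope.

\smallskip
\noindent\emph{Boundary conditions.} The function $t^{-\eps}u(t)$ equals $1$ at $t=1$ and tends to infinity. Since $r\sigma<1$, there is $t_0>1$ with
\[
t_0^{-\eps}u(t_0)=\frac1{r\sigma}.
\]
The left-hand side is at most $t_0^{1+\delta-\eps}\leq t_0$, so $t_0\geq1/\sigma$. Now \eqref{EQ:U} and \eqref{EQ:SIGMA} give
\[
u'(t_0)\geq\frac\delta2\,\sigma^{-\delta}-\delta>\frac{2}{\lambda r}-\delta>\frac1{\lambda r}.
\]
Hence the number
\[
a=\frac{c}{r\,u'(t_0)}
\]
satisfies $0<a<\lambda\leq1$. With these choices \eqref{EQ:RIGHT} holds. So does \eqref{EQ:LEFT}, because $u(1)=1$, $h'(1)=a\eps<\lambda$ and $u'(1)<0$.

\smallskip
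\noindent\emph{Ricci curvature.} By \eqref{EQ:U}, the function $f'$ is increasing and at least $-\delta>-c$. Since $f'(t_0)=c$, it follows that $|f'|\leq c$ on $[1,t_0]$. Together with $f(1)=ar\leq1$, this gives $f\leq t$. Thus on $[1,t_0]$ we have
\[
h\leq t,\qquad 0<h'\leq\eps,\qquad h''<0,\qquad f\leq t,\qquad |f'|\leq c,\qquad \frac{f'}{f}\leq\frac2t.
\]
Moreover, $h'/h=\eps/t$ and $ff''=\delta(1+\delta)f^2/t^2\leq\eps$. Substituting in \eqref{EQ:T}--\eqref{EQ:W} and using $p,q\geq3$, we obtain
\begin{align*}
t^2\,\Ric(\partial_t,\partial_t)&=(p-1)\eps(1-\eps)-(q-1)\delta(1+\delta)>\eps-q\delta=0,\\
h^2\,\Ric(V,V)&\geq(1-\eps^2)-2(q-1)\eps>1-2q\eps>0,\\
f^2\,\Ric(W,W)&\geq-\eps+(1-c^2)-(p-1)\eps=1-c^2-p\eps>0.
\end{align*}
The first line uses $(p-1)(1-\eps)>1$ and $(q-1)\delta<1$, and the other two use $pq\,\eps=1-c^2$. Hence $g_{f,h}$ has positive Ricci curvature, and Lemma \ref{L:REDUCTION} completes the proof.
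\end{proof}

\end{document}
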